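\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\HH}{{\cal H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Global solutions for the two-dimensional Dirac-Klein-Gordon system
from the flux of charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dirac-Klein-Gordon system in two space dimensions has a unique global
solution for arbitrary spinor data in $L^2$ and scalar data in
$H^{1/2}\times H^{-1/2}$, and higher regularity persists. We give a short
self-contained proof of this theorem of Gr\"unrock and Pecher. The main point
is an a priori bound for the scalar field, which follows from the flux of
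charge through null planes and Plancherel's theorem. It replaces the iteration
scheme of Colliander, Holmer and Tzirakis and makes a sharp local theory
unnecessary. The local theory that remains needs only the null structure and
one elementary $L^4$ estimate.
\end{abstract}

\section{Introduction and main results}
We study the Dirac-Klein-Gordon system
\begin{align}
i(\partial_t+\alpha\cdot\nabla)\psi+M\beta\psi&=-\phi\beta\psi, \label{D}\\
(-\partial_t^2+\Delta)\phi+m\phi&=-\la\beta\psi,\psi\ra \label{KG}
\end{align}
for $t\ge0$, $x\in\R^2$, with data of arbitrary size
\begin{equation}\label{data}
(\psi,\phi,\partial_t\phi)(0)=(\psi_0,\phi_0,\phi_1)
\in H^s\times H^{s+\frac12}\times H^{s-\frac12}.
\end{equation}
The spinor $\psi$ takes values in ${\bf C}^2$, with scalar product
$\la\cdot,\cdot\ra$. The field $\phi$ and the constants $M,m$ are real. The
matrices $\alpha^1,\alpha^2,\beta$ are hermitian, anticommute pairwise and have
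square $I$. The charge $\|\psi(t)\|_{L^2}^2$ is conserved, but the energy has
no sign and does not control $\phi$.

In one space dimension global existence goes back to Chadam \cite{C}. In two
dimensions local solutions of low regularity were constructed by Bournaveas
\cite{B} and by D'Ancona, Foschi and Selberg \cite{AFS1}. Gr\"unrock and Pecher
\cite{GP} proved global well-posedness for all $s\ge0$, and Selberg and
Tesfahun \cite{ST} later added unconditional uniqueness.

The proof in \cite{GP} controls $\phi$ through the local theory, by a scheme of
Colliander, Holmer and Tzirakis \cite{CHT}. If the scalar data have large norm
$A$, one needs an existence time $T\sim A^{-2}$ during which this norm grows by
$O(T^{1/2})$. No loss in these exponents is allowed. This leads to endpoint
estimates in Bourgain spaces of Besov type, which are proved case by case from
Strichartz estimates, a bilinear refinement of them, and complex interpolation.
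The same scheme underlies the later large data results \cite{AS} and \cite{S2}.

We use instead the inequality
\begin{equation}\label{key}
\Big\|\int_0^T e^{it|D|}\la\beta\psi,\psi\ra(t)\,dt\Big\|_{H^{-1/2}}
\le T^{\frac12}\|\psi(0)\|_{L^2}^2 ,\qquad D=-i\nabla .
\end{equation}
It holds for all $T>0$ and all sufficiently regular solutions of (\ref{D}),
\emph{whatever the real potential $\phi$ is}. Its proof, in Section 4, uses
only the continuity equation, the Cauchy-Schwarz inequality and Plancherel's
theorem. It bounds $(\phi,\partial_t\phi)$ in $H^{1/2}\times H^{-1/2}$ a
priori, so it no longer matters how the local existence time depends on the
norm of the data. We can therefore work in the ordinary Bourgain spaces with
non-endpoint estimates. These follow from a single computation, valid for all
signs and all frequency interactions (Section 3). No Strichartz estimate is
quoted and no interpolation is used. Apart from Sobolev's embeddings we quote
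only the standard facts on $H^b(\R)$ in Prop.~\ref{lin}.

To our knowledge (\ref{key}) and its use here are new, but the ingredients are
known. The flux identity for the Dirac current on null hypersurfaces is
classical (see e.g.\ \cite{HN}), and in one dimension the continuity equation
has been a source of a priori bounds since Delgado \cite{De}. Pairing plane
waves with $L^2$ bounds on null planes is the idea behind Tataru's null frame
spaces \cite{Tat}, which were applied to the cubic Dirac equation in
\cite{BH,BC}. Li \cite{L} derives bilinear estimates from balance laws for
transversally integrated Dirac densities. In the local theory, the null
structure and the duality argument are due to D'Ancona, Foschi and Selberg
\cite{AFS}. Lemma \ref{L4}, of which we give a short proof, is a case of
Selberg's estimates for thickened cones \cite{S1}. The localization to squares
comes from Klainerman and Tataru \cite{KT}, and the dyadic method is that of
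\cite{Tao,S1,S2}.

We use the following notation. The Fourier transform in space is
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, the one in time and space is
$\widetilde u(\tau,\xi)$, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$,
$\|f\|_{H^s}=\|\la D\ra^sf\|_{L^2}$. The spaces $X^{s,b}_\pm$ and
$X^{s,b,1}_\pm$ are defined by the norms
\begin{align*}
\|u\|_{X^{s,b}_\pm}
&=\|\la\xi\ra^s\la\tau\pm|\xi|\ra^b\,\widetilde u\|_{L^2},\\
\|u\|_{X^{s,b,1}_\pm}
&=\sum_{L=1,2,4,\dots}L^b\,
\|\la\xi\ra^s\,\widetilde u\|_{L^2(L\le\la\tau\pm|\xi|\ra<2L)} .
\end{align*}
The second norm is equivalent to the one in \cite{GP}, where smooth cut-offs
are used. We need it only to state the results, and all we use about it is
\begin{equation}\label{emb}
X^{s,b}_\pm\subset X^{s,\frac13,1}_\pm\subset X^{s,\frac13}_\pm
\qquad(b>\tfrac13),
\end{equation}
which follows from Cauchy-Schwarz and $\ell^1\subset\ell^2$. If $X$ is a space
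of functions on $\R\times\R^2$, then $X(T)$ consists of their restrictions to
$0<t<T$, with the quotient norm. Solutions are understood in the sense of
distributions.

The results are Theorems 1.1 and 1.2 of \cite{GP}, with a slightly larger
uniqueness class.

\begin{theorem}\label{T1}
Let $s=0$. For all data (\ref{data}) the system (\ref{D}), (\ref{KG}) has a
global solution such that for every $T>0$
\begin{equation}\label{class}
\begin{gathered}
\psi\in X^{s,\frac13,1}_+(T)+X^{s,\frac13,1}_-(T),\qquad
\phi\in X^{s+\frac12,\frac13,1}_+(T)+X^{s+\frac12,\frac13,1}_-(T),\\
\partial_t\phi\in X^{s-\frac12,\frac13,1}_+(T)+X^{s-\frac12,\frac13,1}_-(T)
\end{gathered}
\end{equation}
and
\begin{equation}\label{cont}
(\psi,\phi,\partial_t\phi)\in
C^0([0,T],H^s\times H^{s+\frac12}\times H^{s-\frac12}).
\end{equation}
It is unique in the class (\ref{class}), even if every $X^{r,\frac13,1}_\pm$
there is replaced by $X^{r,\frac13}_\pm$. The map from the data to the spaces
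(\ref{class}), (\ref{cont}) is Lipschitz continuous on bounded sets.
\end{theorem}

\begin{theorem}\label{T2}
If (\ref{data}) holds for some $s\ge0$, this solution satisfies (\ref{class})
and (\ref{cont}) with the same $s$, for every $T>0$. If $s>\frac52$, then
$\psi\in C^1$ and $\phi\in C^2$ on $[0,\infty)\times\R^2$.
\end{theorem}

\section{Proof of the Theorems}
For a unit vector $\omega\in\R^2$ let
$P(\omega)=\frac12(I+\omega\cdot\alpha)$. By the anticommutation relations
$P(\omega)$ and $P(-\omega)$ are complementary orthogonal projections, and
\begin{equation}\label{null}
P(\omega)\beta P(\omega)=\beta P(-\omega)P(\omega)=0 .
\end{equation}
With $\Pi_\pm=P(\pm D/|D|)$ we have $\alpha\cdot\nabla=i|D|(\Pi_+-\Pi_-)$. Put
$w=\phi+i\la D\ra^{-1}\partial_t\phi$, so that $\phi=\re w$ and
$\partial_t\phi=\la D\ra\operatorname{Im}w$. Then (\ref{D}), (\ref{KG}) is
equivalent to
\begin{align}
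(\partial_t+\alpha\cdot\nabla)\psi&=i(M+\re w)\beta\psi,\label{D1}\\
(\partial_t+i|D|)w&=Kw+i\la D\ra^{-1}\la\beta\psi,\psi\ra,\label{KG1}
\end{align}
where $Kw=i(|D|-\la D\ra)w+i(m+1)\la D\ra^{-1}\re w$. The real-linear operator
$K$ has norm at most $k=1+|m+1|$ on every $H^r$.

We regard $U=(\psi,w)$ as a function with values in
$\HH^s=H^s\times H^{s+1/2}$. On this space the group
$S(t)=(e^{-t\alpha\cdot\nabla},e^{-it|D|})$ is unitary, and the Cauchy problem
becomes
\begin{equation}\label{int}
U(t)=S(t)U_0+\int_0^tS(t-t'){\cal N}(U(t'))\,dt',\qquad
{\cal N}(U)={\cal L}U+{\cal B}(U,U),
\end{equation}
with
$$
{\cal L}U=(iM\beta\psi,Kw),\qquad
{\cal B}(U,U')=\big(i(\re w)\beta\psi',\,
i\la D\ra^{-1}\la\beta\psi,\psi'\ra\big).
$$
Define
$$
\|\psi\|_{Y^{s,b}}^2=\|\Pi_+\psi\|_{X^{s,b}_+}^2+\|\Pi_-\psi\|_{X^{s,b}_-}^2,
\qquad Z^{s,b}=Y^{s,b}\times X^{s+\frac12,b}_+ .
$$
Up to a constant factor, $\|U\|_{Z^{s,b}}$ is the norm of $S(-t)U(t)$ in
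$H^b(\R,\HH^s)$. In particular ${\cal L}$ is bounded on
$Z^{s,0}=L^2_t\HH^s$.

{\it From now on $b=\frac{11}{20}$.} We fix an even cut-off function
$\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The
following linear facts are standard.

\begin{prop}\label{lin}
Let $s\in\R$ and $\zeta\in C_0^\infty(\R)$.
\begin{itemize}
\item[i)] $Z^{s,b}$ embeds into the bounded continuous functions
$\R\to\HH^s$, multiplication by $\zeta(t)$ is bounded on $Z^{s,b}$, and
$\|\chi(t)S(t)U_0\|_{Z^{s,b}}\le c_0\|U_0\|_{\HH^s}$.
\item[ii)] For $0<T\le1$
$$
\Big\|\chi(t/T)\int_0^tS(t-t')F(t')\,dt'\Big\|_{Z^{s,b}}
\le cT^{\frac1{20}}\|F\|_{Z^{s,-2/5}} .
$$
For $T>1$ this holds with a constant depending on $T$.
\item[iii)] Multiplication by ${\bf 1}_{t>0}\,\zeta(t)$ is bounded on
$X^{s,1/3}_\pm$.
\end{itemize}
\end{prop}
{\bf Proof:} After removing the free group and fixing $\xi$, these are
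statements about functions of $t$ alone. Part i) holds because $H^b(\R)$ is an
algebra of bounded continuous functions. Part ii) is the case $b'=-\frac25$ of
\cite[Lemma 2.1]{GTV}, which states that
$$
\Big\|\chi(t/T)\int_0^tf\Big\|_{H^b}\le cT^{1-b+b'}\|f\|_{H^{b'}}
\qquad(-\tfrac12<b'\le0\le b\le b'+1,\ T\le1).
$$
A dilation reduces $T>1$ to $T=1$. Part iii) holds because multiplication by
${\bf 1}_{t>0}$ is bounded on $H^a(\R)$ for $0\le a<\frac12$ \cite{Str}. \eop

The next two propositions are proved in Sections 3 and 4, respectively.

\begin{prop}\label{bil}
For $s\ge0$, either sign, and complex-valued $\phi$,
\begin{align}
\|\phi\beta\psi\|_{Y^{s,-2/5}}&\le
c_s\big(\|\phi\|_{X^{s+1/2,1/3}_\pm}\|\psi\|_{Y^{0,1/3}}
+\|\phi\|_{X^{1/2,1/3}_\pm}\|\psi\|_{Y^{s,1/3}}\big),\label{b1}\\
\|\la\beta\psi,\psi'\ra\|_{X^{s-1/2,-2/5}_+}&\le
c_s\big(\|\psi\|_{Y^{s,1/3}}\|\psi'\|_{Y^{0,1/3}}
+\|\psi\|_{Y^{0,1/3}}\|\psi'\|_{Y^{s,1/3}}\big).\label{b2}
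\end{align}
\end{prop}

\begin{prop}\label{flux}
Let $\psi\in C^0([0,T],H^1)\cap C^1([0,T],L^2)$ solve
$(\partial_t+\alpha\cdot\nabla)\psi=iV\beta\psi$, where $V(t,x)$ is any
real-valued function. Then $\|\psi(t)\|_{L^2}$ is constant and (\ref{key})
holds.
\end{prop}

Local existence follows from Prop.~\ref{bil} in the usual way.

\begin{prop}\label{loc}
For $s\ge0$ and $A>0$ there is $\delta=\delta(s,A)>0$ such that (\ref{int}) has
a solution $U\in Z^{s,b}(\delta)$ whenever $U_0\in\HH^s$ and
$\|U_0\|_{\HH^0}\le A$. Two such solutions satisfy
$\|U-U'\|_{Z^{0,b}(\delta)}\le2c_0\|U_0-U_0'\|_{\HH^0}$. For every $T>0$,
(\ref{int}) has at most one solution in $Z^{0,b}(T)$.
\end{prop}
{\bf Proof:} Complex conjugation interchanges the spaces $X_+$ and $X_-$. So
Prop.~\ref{bil} applies to $\re w=\frac12(w+\overline w)$ and gives
\begin{equation}\label{N}
\begin{aligned}
\|{\cal N}(U)\|_{Z^{s,-2/5}}&\le c_s(1+\|U\|_{Z^{0,b}})\|U\|_{Z^{s,b}},\\
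\|{\cal L}W+{\cal B}(W,U)+{\cal B}(U',W)\|_{Z^{0,-2/5}}
&\le c(1+\|U\|_{Z^{0,b}}+\|U'\|_{Z^{0,b}})\|W\|_{Z^{0,b}} .
\end{aligned}
\end{equation}
For $W=U-U'$ the second line estimates ${\cal N}(U)-{\cal N}(U')$. The set
$$
\{U:\ \|U\|_{Z^{0,b}}\le2c_0A,\ \ \|U\|_{Z^{s,b}}\le2c_0\|U_0\|_{\HH^s}\}
$$
is closed in $Z^{0,b}$ by Fatou's lemma. Let $\delta^{1/20}(1+A)$ be small,
depending on $s$. By Prop.~\ref{lin} and (\ref{N}),
$$
U\mapsto\chi(t)S(t)U_0+\chi(t/\delta)\int_0^tS(t-t'){\cal N}(U(t'))\,dt'
$$
maps this set into itself, and the integral term has Lipschitz constant at most
$\frac12$ on the ball of radius $2c_0A$ in $Z^{0,b}$. This gives existence and
the Lipschitz bound.

Now let $U,U'\in Z^{0,b}(T)$ be solutions with the same datum, and $W=U-U'$.
Applying (\ref{N}) to arbitrary extensions of $U$, $U'$ and $W|_{(0,T')}$, we
get for $T'\le\min(1,T)$
$$
\|W\|_{Z^{0,b}(T')}\le c\,(T')^{\frac1{20}}
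(1+\|U\|_{Z^{0,b}(T)}+\|U'\|_{Z^{0,b}(T)})\|W\|_{Z^{0,b}(T')} .
$$
Thus $W=0$ on $[0,T']$ for small $T'$. Finitely many steps of at most this
length cover $[0,T]$. \eop

\noindent{\bf Proof of Theorem \ref{T1}.}
{\it A priori bound.} Let $U\in Z^{1,b}(T)$ solve (\ref{int}). Then
$\psi\in C^0_tH^1$ and $w\in C^0_tH^{3/2}$, so $\psi\in C^1_tL^2$ by
(\ref{D1}). We apply Prop.~\ref{flux} on $[0,t]$ with $V=M+\re w$. The second
component of (\ref{int}) gives
$$
\|w(t)\|_{H^{1/2}}\le\|w(0)\|_{H^{1/2}}+t^{\frac12}\|\psi_0\|_{L^2}^2
+k\int_0^t\|w(t')\|_{H^{1/2}}\,dt' .
$$
By Gronwall's lemma
\begin{equation}\label{apriori}
\|\psi(t)\|_{L^2}=\|\psi_0\|_{L^2},\qquad
\|w(t)\|_{H^{1/2}}\le
e^{kt}\big(\|w(0)\|_{H^{1/2}}+t^{\frac12}\|\psi_0\|_{L^2}^2\big).
\end{equation}

{\it Existence and dependence on the data.} Fix $A,T>0$, and first let
$U_0\in\HH^1$ with $\|U_0\|_{\HH^0}\le A$. By (\ref{apriori}) there is
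$A^*=A^*(A,T)$ such that $\|U(t)\|_{\HH^0}\le A^*$ as long as $t\le T$ and the
solution exists in $Z^{1,b}$. Hence we can apply Prop.~\ref{loc}, with
$\delta=\delta(1,A^*)$, successively at the times $j\delta/2\le T$. The pieces
agree where they overlap, and a smooth partition of unity in $t$ shows that
they form a solution $U\in Z^{1,b}(T)$. Iterating the Lipschitz bound gives,
for two such data,
\begin{equation}\label{lip}
\|U-U'\|_{Z^{0,b}(T)}\le C(A,T)\|U_0-U_0'\|_{\HH^0}.
\end{equation}
By density the map $U_0\mapsto U\in Z^{0,b}(T)$ extends to the whole ball
$\|U_0\|_{\HH^0}\le A$, and (\ref{apriori}), (\ref{lip}) remain true. The
limits solve (\ref{int}), since the convergence is uniform in $\HH^0$ and
${\cal N}:\HH^0\to\HH^{-2}$ is continuous (note $L^1\subset H^{-2}$). By
Prop.~\ref{loc} the solutions for different $T$ agree. Finally,
$$
\psi=\Pi_+\psi+\Pi_-\psi,\qquad\phi=\tfrac12(w+\overline w),\qquad
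\partial_t\phi=\tfrac1{2i}\la D\ra(w-\overline w).
$$
So (\ref{emb}) and Prop.~\ref{lin} i) give (\ref{class}), (\ref{cont}) and the
Lipschitz continuity in these spaces.

{\it Uniqueness.} Let $(\psi,\phi)$ be a solution on $(0,T)$ in the larger
class of the theorem, and let $T'<T$. By Prop.~\ref{loc} it suffices to show
that $U\in Z^{0,b}(T')$.

Since $H^{1/3}(\R)\subset L^4(\R)$, we have $U\in L^4((0,T),\HH^0)$. With
$H^{1/2}(\R^2)\subset L^4(\R^2)$ this gives
$\phi\beta\psi\in L^2_tL^{4/3}_x\subset L^2_tH^{-1/2}$ and
$\la\beta\psi,\psi\ra\in L^2_tL^1_x$. Hence $\partial_tU\in L^2_t\HH^{-2}$, so
the initial values make sense and (\ref{int}) holds.

Next we check that $\psi\in Y^{0,1/3}(T')$. Take
$\zeta\in C_0^\infty(-\infty,T)$ with $\zeta=1$ on $[0,T']$, fix a sign, and put
$f={\bf 1}_{t>0}\,\zeta\,\Pi_\pm\psi$ and $\sigma=\tau\pm|\xi|$. By
Prop.~\ref{lin} iii), $f\in X^{0,1/3}_++X^{0,1/3}_-$, so
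$\la|\tau|-|\xi|\ra^{1/3}\widetilde f\in L^2$. In the region
$|\sigma|\le\la\xi\ra$ we have $\pm\tau\le1$ and therefore
$|\sigma|\le\big||\tau|-|\xi|\big|+2$. Thus $\la\sigma\ra^{1/3}\widetilde f$ is
square integrable there. Moreover (\ref{D1}) gives
$$
i\sigma\widetilde f=\widehat{\Pi_\pm\psi_0}+\widetilde G,\qquad
G={\bf 1}_{t>0}\,\Pi_\pm\big(\zeta'\psi+i\zeta(M+\phi)\beta\psi\big)
\in L^2_tH^{-1/2}.
$$
In the region $|\sigma|>\la\xi\ra$ it follows that
$$
|\sigma|^{\frac13}|\widetilde f|\le|\sigma|^{-\frac23}|\widehat{\psi_0}|
+\la\xi\ra^{-\frac23}|\widetilde G| ,
$$
and this is square integrable over that region. So $f\in X^{0,1/3}_\pm$, as
required.

Now Prop.~\ref{bil} with $s=0$, where (\ref{b1}) is applied to each of the two
summands of $\phi$, gives ${\cal B}(U,U)\in Z^{0,-2/5}(T')$. Also
${\cal L}U\in Z^{0,0}(T')$. By (\ref{int}) and Prop.~\ref{lin},
$U\in Z^{0,b}(T')$. \eop

\noindent{\bf Proof of Theorem \ref{T2}.}
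The $\HH^0$ norm of the solution is at most $A^*$ on $[0,T]$. Apply
Prop.~\ref{loc} successively as above, now with $\delta=\delta(s,A^*)$. By
uniqueness $U\in Z^{s,b}(T)$, which implies (\ref{class}) and (\ref{cont}). If
$s>\frac52$, then $H^s$ is an algebra, and the equations give
$\partial_t\psi\in C^0_tH^{s-1}$ and $\partial_t^2\phi\in C^0_tH^{s-3/2}$. All
derivatives in question thus lie in $C^0_tH^{s-3/2}$, and they are continuous
because $s-\frac32>1$. \eop

\section{The estimates for the quadratic terms}
We prove Prop.~\ref{bil} by reducing both inequalities to one trilinear
estimate. Let $\Gamma$ be the set of triples $(\tau_j,\xi_j)_{j=0,1,2}$ with
sum zero, with the measure $d\tau_1d\xi_1d\tau_2d\xi_2$. For arbitrary signs
$\epsilon_0,\epsilon_1,\epsilon_2$ put
$$
r_j=\epsilon_j|\xi_j|,\qquad\omega_j=\xi_j/r_j,\qquad\sigma_j=\tau_j+r_j,
\qquad\theta=|\omega_1-\omega_2| .
$$

\begin{lemma}\label{tri}
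If $(b_0,b_1,b_2)$ is a permutation of $(\frac13,\frac13,\frac25)$ and
$F_j\ge0$, then
$$
\int_\Gamma\frac{\theta}{\la\xi_0\ra^{1/2}}
\prod_{j=0}^2\frac{F_j(\tau_j,\xi_j)}{\la\sigma_j\ra^{b_j}}
\le c\prod_{j=0}^2\|F_j\|_{L^2}.
$$
\end{lemma}

\noindent{\bf Proof of Prop.~\ref{bil}:} By duality we have to estimate
$\iint\phi\la\beta\psi,\psi'\ra\,dx\,dt$. The test function is
$\psi'\in Y^{-s,2/5}$ for (\ref{b1}) and $\phi\in X^{1/2-s,2/5}_-$ for
(\ref{b2}), and we may take its Fourier transform in $C_0^\infty$. Let
$\epsilon_0$ be the sign of the space containing $\phi$. The integral is the
sum of four terms in which $\psi,\psi'$ are replaced by
$u=\Pi_{\epsilon_1}\psi$ and $v=\Pi_{-\epsilon_2}\psi'$. The vectors
$\widetilde u(\tau_1,\xi_1)$ and $\widetilde v(-\tau_2,-\xi_2)$ lie in the
ranges of $P(\omega_1)$ and $P(\omega_2)$, respectively. By (\ref{null}) the
matrix
$$
P(\omega_2)\beta P(\omega_1)=(P(\omega_2)-P(\omega_1))\beta P(\omega_1)
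$$
has norm at most $\theta/2$. Hence Plancherel's theorem gives
$$
\Big|\iint\phi\la\beta u,v\ra\,dx\,dt\Big|\le c\int_\Gamma\theta\,
|\widetilde\phi(\tau_0,\xi_0)|\,|\widetilde u(\tau_1,\xi_1)|\,
|\widetilde v(-\tau_2,-\xi_2)| .
$$
At these three points the weights $\la\tau\pm|\xi|\ra$ of
$X_{\epsilon_0},X_{\epsilon_1},X_{-\epsilon_2}$ are
$\la\sigma_0\ra,\la\sigma_1\ra,\la\sigma_2\ra$. For (\ref{b1}) insert
$1\le c_s\la\xi_2\ra^{-s}(\la\xi_0\ra^s+\la\xi_1\ra^s)$ and use Lemma \ref{tri}
with $b_2=\frac25$. For (\ref{b2}) insert
$1\le c_s\la\xi_0\ra^{-s}(\la\xi_1\ra^s+\la\xi_2\ra^s)$ and use it with
$b_0=\frac25$. \eop

Lemma \ref{tri} rests on the following $L^4$ estimate.

\begin{lemma}\label{L4}
Let $Q\subset\R^2$ be a square of side $N$, and let $\widetilde u$ be supported
in
$E=\{(\tau,\xi):\ \xi\in Q,\ |\xi|\le R,\ \big|\tau\pm|\xi|\big|\le L\}$. Then
$$
\|u\|_{L^4}\le cN^{\frac14}R^{\frac18}L^{\frac38}\|u\|_{L^2}.
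$$
\end{lemma}
{\bf Proof:} By Plancherel and Cauchy-Schwarz,
$$
\|u\|_{L^4}^4=c\|\widetilde u*\widetilde u\|_{L^2}^2
\le c\sup_{\tau,\xi}\big|E\cap((\tau,\xi)-E)\big|\;\|u\|_{L^2}^4 .
$$
Fix $(\tau,\xi)$ and let $(\lambda,\eta)$ range over this intersection. For
given $\eta$, the variable $\lambda$ lies in an interval of length $2L$.
Moreover $\eta\in Q$, both $|\eta|$ and $|\xi-\eta|$ are at most $R$, and
$|\eta|+|\xi-\eta|$ lies in a fixed interval of length $4L$. Choose orthonormal
coordinates in which $\xi=(a,0)$, and write $\eta=(\eta',\eta'')$. Then $\eta'$
lies in an interval of length $\sqrt2N$. For fixed $\eta'$, the function
$$
|\eta|+|\xi-\eta|=\sqrt{(\eta')^2+y}+\sqrt{(a-\eta')^2+y}
$$
of $y=(\eta'')^2$ has derivative at least $1/R$ on the interval where both
roots are at most $R$. So $y$ lies in an interval of length $4RL$, and
$|\eta''|$ in one of length $2(RL)^{1/2}$. The intersection therefore has
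measure at most $cLN(RL)^{1/2}$. \eop

\noindent{\bf Proof of Lemma \ref{tri}:} Restrict $F_j$ to
$N_j\le\la\xi_j\ra<2N_j$, $L_j\le\la\sigma_j\ra<2L_j$, where
$N_j,L_j\in\{1,2,4,\dots\}$. It suffices to prove the estimate for these pieces
with the summable constant $c\prod_j(N_jL_j)^{-1/120}$. Let $N=\min N_j$ and
$R=\max N_j$, and let $L_{\min}\le L_{\rm med}\le L_{\max}$ be the $L_j$ in
increasing order. Unless the integral vanishes, the two largest $N_j$ are
comparable, so that $N_0N_1N_2\sim NR^2$.

{\it The symbol.} On $\Gamma$ the number
$h=r_0+r_1+r_2=\sigma_0+\sigma_1+\sigma_2$ satisfies
$\la h\ra\le c\min(R,L_{\max})$. From
$r_0^2=|r_1\omega_1+r_2\omega_2|^2=(r_1+r_2)^2-r_1r_2\theta^2$ we get
$$
|\xi_1||\xi_2|\,\theta^2=|h|\,|r_1+r_2-r_0|\le cR|h| .
$$
As $\theta\le2$, also $(1+|\xi_1|)(1+|\xi_2|)\,\theta^2\le cR\la h\ra$. Hence
\begin{equation}\label{symbol}
\frac{\theta^2}{\la\xi_0\ra}\le\frac{cR\la h\ra}{N_0N_1N_2}
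\le c\,\frac{\min(R,L_{\max})}{NR}.
\end{equation}

{\it The product.} We claim that
\begin{equation}\label{prod}
\int_\Gamma F_0F_1F_2\le
cN^{\frac12}R^{\frac14}(L_{\min}L_{\rm med})^{\frac38}\prod_j\|F_j\|_{L^2}.
\end{equation}
Tile the $\xi$-plane by squares of side $N$. Suppose first that each $F_j$ is
supported over one square. The left side is a constant multiple of the integral
of the product of the three inverse Fourier transforms. Put the factor with the
largest $L_j$ in $L^2$ and the other two in $L^4$. Then H\"older's inequality
and Lemma \ref{L4} give (\ref{prod}). In general, the function with the
smallest $N_j$ meets only $O(1)$ squares. Since $\xi_0+\xi_1+\xi_2=0$, the
squares of the other two determine each other up to $O(1)$ choices. Summing
over the squares by Cauchy-Schwarz proves (\ref{prod}).

{\it Conclusion.} By (\ref{symbol}) and (\ref{prod}), the estimate for the
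pieces holds with the constant
$$
c\,\min(R,L_{\max})^{\frac12}R^{-\frac14}(L_{\min}L_{\rm med})^{\frac38}
\prod_jL_j^{-b_j}.
$$
Here $\min(R,L_{\max})^{1/2}R^{-1/4}\le R^{-1/40}L_{\max}^{11/40}$, and
$$
(L_{\min}L_{\rm med})^{\frac38}L_{\max}^{\frac{11}{40}}
\le L_{\min}^{\frac1{20}}(L_0L_1L_2)^{\frac{13}{40}},\qquad
\prod_jL_j^{b_j}\ge L_{\min}^{\frac1{15}}(L_0L_1L_2)^{\frac13}.
$$
So the constant is at most
$cR^{-1/40}(L_0L_1L_2)^{-1/120}\le c\prod_j(N_jL_j)^{-1/120}$. \eop

\section{A flux estimate on null planes}
It remains to prove (\ref{key}). This section does not depend on the estimates
above.

\medskip
\noindent{\bf Proof of Prop.~\ref{flux}:} Let $J^l=\la\alpha^l\psi,\psi\ra$,
$l=1,2$. Since $V\beta$ is hermitian, the potential drops out of the continuity
equation
\begin{equation}\label{ce}
\partial_t|\psi|^2+\nabla\cdot J=0 .
\end{equation}
By our assumptions $|\psi|^2$ and $J$ belong to $C^1_tL^1\cap C^0_tW^{1,1}$,
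which justifies all integrations below. In particular
$q=\|\psi(t)\|_{L^2}^2$ is constant.

Fix a unit vector $\omega$ and use the coordinates $(t,y,z)$ given by
$x=(y+t)\omega+z\omega^\perp$. The level sets of $y=\omega\cdot x-t$ are null
planes. Put
$$
\mu(t,y)=\int_\R|\psi|^2\,dz,\qquad
\nu(t,y)=\int_\R|P(-\omega)\psi|^2\,dz .
$$
In the new coordinates (\ref{ce}) reads
$$
\partial_t|\psi|^2
=\partial_y(|\psi|^2-\omega\cdot J)-\partial_z(\omega^\perp\cdot J),
$$
and $|\psi|^2-\omega\cdot J=2|P(-\omega)\psi|^2$. Thus
$\partial_t\mu=2\partial_y\nu$. Integration over $(0,T)\times(-\infty,y)$ shows
that the flux through a null plane cannot exceed the total charge:
\begin{equation}\label{fl}
2\int_0^T\nu(t,y)\,dt=\int_{-\infty}^y\big(\mu(T,y')-\mu(0,y')\big)\,dy'\le q .
\end{equation}

By (\ref{null}), the source term always contains the component controlled by
(\ref{fl}):
$$
|\la\beta\psi,\psi\ra|=2\,|\re\la\beta P(\omega)\psi,P(-\omega)\psi\ra|
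\le2|\psi|\,|P(-\omega)\psi| .
$$
Let $g_\omega(y)=\int_0^T\int_\R\la\beta\psi,\psi\ra\,dz\,dt$ be its integral
over the null plane. By Cauchy-Schwarz and (\ref{fl}),
$$
g_\omega(y)^2\le4\int_0^T\nu(t,y)\,dt\int_0^T\mu(t,y)\,dt
\le2q\int_0^T\mu(t,y)\,dt .
$$
Since $\int\mu(t,y)\,dy=q$, we obtain $\|g_\omega\|_{L^2(\R)}^2\le2Tq^2$ for
every $\omega$.

Finally let $G=\int_0^Te^{it|D|}\la\beta\psi,\psi\ra\,dt$. For $r>0$
$$
\widehat G(r\omega)=\int_0^T\!\!\int_{\R^2}e^{-ir(\omega\cdot x-t)}
\la\beta\psi,\psi\ra\,dx\,dt=\widehat{g_\omega}(r).
$$
In two dimensions the weight $|\xi|^{-1}$ cancels the Jacobian of polar
coordinates. Moreover $g_\omega$ is real, so
$\int_0^\infty|\widehat{g_\omega}|^2\,dr=\pi\|g_\omega\|_{L^2}^2$. Therefore
$$
\|G\|_{H^{-1/2}}^2
\le\frac1{4\pi^2}\int_{\R^2}\frac{|\widehat G(\xi)|^2}{|\xi|}\,d\xi
=\frac1{4\pi}\int_{S^1}\|g_\omega\|_{L^2}^2\,d\omega\le Tq^2 ,
$$
which is (\ref{key}). \eop

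\end{document}
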